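\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\A}{\mathcal{A}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\title[Level numbers of bridge positions]
{Level numbers of bridge positions and their computation in genus one}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cho, McCullough and Seo showed that the level number of a $1$-bridge position
of a knot is a distance in an arc complex. We extend this equality to links in
$b$-bridge position with respect to any Heegaard surface. We then evaluate it
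for $(1,1)$-positions: the level number is at most logarithmic in the size of a
Heegaard diagram, and can be computed in time polynomial in that size. For
$2$-bridge knots we give the exact value in terms of continued fractions. Those
of level number two are the double twist knots that are not torus knots, every
positive integer occurs, and the level numbers of two $(1,1)$-positions of one
knot can be arbitrarily far apart.
\end{abstract}

\maketitle

\section*{Introduction}

Let $F$ be a genus-$g$ Heegaard surface of a closed orientable $3$-manifold
$M$, with handlebodies $V$ and $W$. A link $K$ is in \textit{$b$-bridge
position} if it meets each handlebody in $b$ arcs that are simultaneously
parallel into $F$. We then call $(F,K)$ a \textit{$(g,b)$-position}.

For $b=1$, S.~Cho, D.~McCullough and A.~Seo \cite{CMS} compared two measures of
the complexity of such a position. The \textit{level number} counts the
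parallel copies of $F$ that must be tubed together to carry $K$. The
\textit{arc distance} is measured in the complex of arcs joining the two points
of $K\cap F$, and is a relative of the distances of J.~Hempel \cite{Hem} and of
D.~Bachman and S.~Schleimer \cite{BS}. The theorem of \cite{CMS} is that the two
agree for nontrivial knots. It does not evaluate either one, since the complex
is locally infinite and the distance is taken between two sets of vertices that
are infinite when $g>0$.

The closest later work is by Cho, Y.~Koda and Seo \cite{CKS}. For
$(1,1)$-positions in $S^3$ they identify the level number with a third minimum,
taken over words in a braid group of the torus. They deduce upper bounds for
$2$-bridge knots, and conjecture a description of those with level number two.
Algorithms are known for distance in the curve complex \cite{BMM,BW}, but we
know of no earlier algorithm for the level number.

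We prove three theorems. Theorem~\ref{thm:equal} establishes the equality of
\cite{CMS} for all $(g,b)$-positions of links. Its proof adapts the sliding
argument of that paper. The other two need different methods.
Theorem~\ref{thm:algorithm} computes the level number of any $(1,1)$-position,
in any $M$, in time polynomial in the number of crossings of a diagram. The key
is that, of the infinitely many neighbors of a vertex of the arc complex, one of
five explicit ones is nearer to a given target. Theorem~\ref{thm:twobridge}
replaces the upper bounds of \cite{CKS} by the exact level number of every
$(1,1)$-position of every $2$-bridge knot. In particular,
Corollary~\ref{cor:two} determines the class of knots that their conjecture
concerns, although we have not matched its form against their list. The two
computational theorems are restricted to $g=b=1$.

Our picture of the arc complex of the torus uses paths pulled tight among
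lattice points. J.~Fr\'ias \cite{Frias} used such paths to parameterize
$(1,1)$-knots. Other borrowed ideas are credited where they appear.

\section{Leveling a $(g,b)$-link}
\label{sec:leveling}

Two bridge positions are \textit{equivalent} if they are related by an isotopy
of $M$ that preserves $F$. A \textit{matching} of a set $Q\subset F$ of $2b$
points is a union of $b$ disjoint arcs in $F$ with endpoint set $Q$. Put
$P=K\cap F$. A \textit{shadow} of $K\cap V$ is a matching of $P$ whose arcs
cobound disjoint disks in $V$ with the arcs of $K\cap V$, and likewise for $W$.

Fix a collar $F\times[0,2]$ of $F=F\times\{0\}$ in $W$. For matchings $s$ and
$s'$ of $Q$, let $K(s,s')$ be the bridge position obtained from
\[
(s\times\{0\})\cup(Q\times[0,1])\cup(s'\times\{1\})
\]
by pushing the interior of $s$ into $V$. It has shadows $s$ and $s'$, and every
position with these shadows is equivalent to it.

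Let $n\geq2$ and $0=t_1<\cdots<t_n=1$. For $1\leq j\leq n-1$ let $D_j\subset F$
be a union of $b$ disjoint disks, with $D_j\cap D_{j+1}=\emptyset$. Form a closed
surface $G$ from the levels $F_j=F\times\{t_j\}$ by replacing
$D_j\times\{t_j,t_{j+1}\}$ with the $b$ tubes $\partial D_j\times[t_j,t_{j+1}]$.
A link $K'\subset G$ is in \textit{$n$-level position} if
\begin{enumerate}
\item it meets the tubes over $D_j$ in $Q_j\times[t_j,t_{j+1}]$, where $Q_j$ has
two points on each circle of $\partial D_j$,
\item it meets $F_1$ in a matching $\sigma$ of $Q_1$, and $F_n$ in a matching
$\sigma'$ of $Q_{n-1}$, and
\item for $1<j<n$ it meets $F_j$ in a union $\gamma_j$ of $2b$ arcs, each running
from $Q_{j-1}$ to $Q_j$.
\end{enumerate}
We regard $\sigma$, $\sigma'$ and $\gamma_j$ as subsets of $F$. Asking for
vertical arcs in (1) loses nothing, as any two disjoint spanning arcs of a tube
become vertical after twisting the part of $G$ above them. Pushing $\sigma$ into
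$V$ gives the bridge position \textit{determined} by $K'$. A \textit{$1$-level
position} is a union $s\cup s'\subset F$ of two matchings of a set $Q$ with
$s\cap s'=Q$, and it determines $K(s,s')$.

\begin{definition}
The \textit{level number} of $(F,K)$ is the least $n$ for which some $n$-level
position determines a bridge position equivalent to $(F,K)$. The
\textit{$(g,b)$-level number} of a link is the least level number of its
$(g,b)$-positions.
\end{definition}

For $b=1$ these are the invariants of \cite{CMS}.

Given an $n$-level position with $n\geq2$, choose for $1<j<n$ an isotopy of $F$,
supported in a thin neighborhood of $\gamma_j$, that slides $Q_{j-1}$ along
$\gamma_j$ to $Q_j$. Let $h_j$ be its final map, and put $g_1=\mathrm{id}$ and
$g_j=h_j\circ g_{j-1}$.

\begin{lemma}
\label{lem:slide}
The bridge position determined by $K'$ is equivalent to
$K(\sigma,g_{n-1}^{-1}(\sigma'))$.
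\end{lemma}

\begin{proof}
Tilt each $\gamma_j$ slightly. The part of $K'$ between $F_1$ and $F_n$ becomes
the trace of $Q_1$ under an isotopy $H_t$ of $F$ with $H_0=\mathrm{id}$ and
$H_1=g_{n-1}$. The maps $(z,t)\mapsto(H^{-1}_{u\min(t,2-t)}(z),t)$ of the collar,
for $0\leq u\leq1$, form the required isotopy.
\end{proof}

\section{The arc complex}
\label{sec:complex}

The vertices of the \textit{arc complex} $\A=\A(F,P)$ are the matchings of $P$,
up to isotopy relative to $P$. Distinct vertices span a simplex if they have
representatives that meet pairwise only in $P$. For $b=1$ this is the complex of
\cite{CMS}. We prove connectivity by the method of A.~Putman \cite{Put}.

\begin{theorem}
\label{thm:connected}
The complex $\A$ is connected.
\end{theorem}

\begin{proof}
Fix a matching $s$. In a disk containing $s$, arrange the points
$p_1,\ldots,p_{2b}$ of $P$ along a line so that $s$ consists of the segments
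$p_{2i-1}p_{2i}$. Any two families of $b$ disjoint arcs in $F$ are ambient
isotopic, so the braid group of $(F,P)$ acts transitively on the vertices of
$\A$. It therefore suffices to show that each member of a generating set fixes
$s$ or takes it to an adjacent vertex.

The group is generated by the half twists along the segments $p_ip_{i+1}$ and by
pushes of $p_1$ around $2g$ simple loops that meet $s$ only at $p_1$ (see
\cite{Bel}). The half twist along $p_{2i-1}p_{2i}$ fixes $s$. The one along
$p_{2i}p_{2i+1}$ replaces two arcs of $s$ by arcs from $p_{2i-1}$ to $p_{2i+1}$
and from $p_{2i}$ to $p_{2i+2}$, lying on opposite sides of the line. A push
replaces the first arc by one that runs from $p_2$ alongside the old arc and then
follows the loop to $p_1$. In both cases the new matching can be drawn meeting
$s$ only in $P$.
\end{proof}

\section{The arc distance of a $(g,b)$-link}
\label{sec:distance}

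Write $\dist$ for the path metric on the $1$-skeleton of $\A$.

\begin{definition}
The \textit{arc distance} of $(F,K)$ is the least value of $\dist(s,s')$, where
$s$ is a shadow of $K\cap V$ and $s'$ is a shadow of $K\cap W$.
\end{definition}

This is finite by Theorem~\ref{thm:connected}. If it is $0$, then $K$ is the
trivial link of $b$ components.

\begin{theorem}
\label{thm:equal}
For all $g\geq0$ and $b\geq1$, a $(g,b)$-position of arc distance $n$ has level
number $\max\{1,n\}$.
\end{theorem}

\begin{proof}
By definition, the level number is $1$ exactly when there are shadows of
$K\cap V$ and $K\cap W$ meeting only in $P$, that is, when the arc distance is at
most $1$.

Consider an $n$-level position with $n\geq2$. Let $\mu_j$ be the matching of
$Q_j$ formed by one properly embedded arc in each disk of $D_j$. Define matchings
of $Q_1$ by
\[
s_0=\sigma,\qquad s_j=g_j^{-1}(\mu_j)\quad(1\leq j\leq n-1),\qquad
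s_n=g_{n-1}^{-1}(\sigma').
\]
The matchings $\sigma$ and $\mu_1$ meet only in their endpoints, as do
$\mu_{n-1}$ and $\sigma'$. For $1<j<n$, the matching $h_j^{-1}(\mu_j)$ is
isotopic relative to $Q_{j-1}$ to $\gamma_j\cup\mu_j$, which meets $\mu_{j-1}$
only in $Q_{j-1}$. So consecutive $s_j$ are equal or adjacent. By
Lemma~\ref{lem:slide}, the arc distance is at most $n$.

Now let $s_0,\ldots,s_n$, with $n\geq2$, be a path from a shadow of $K\cap V$ to
a shadow of $K\cap W$. Choose representatives successively so that
$s_{j-1}\cap s_j=P$. Let $U$ be a union of small disks about the points of $P$,
meeting each $s_j$ in radii. For $1\leq j\leq n-1$, let $D_j$ be a regular
neighborhood of $s_j-\operatorname{int}U$ in $F-\operatorname{int}U$, thin enough
to miss $s_{j\pm1}$ and $D_{j\pm1}$. The data
\begin{gather*}
Q_j=s_j\cap\partial U,\qquad \gamma_j=(s_{j-1}\cup s_j)\cap U,\\
\sigma=s_0\cup(s_1\cap U),\qquad \sigma'=s_n\cup(s_{n-1}\cap U)
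\end{gather*}
define an $n$-level position. Here $g_{n-1}$ is supported in a union $U'$ of
slightly larger disks. Outside $U'$, the matchings $\sigma$ and
$g_{n-1}^{-1}(\sigma')$ agree with $s_0$ and $s_n$. Inside each disk of $U'$, each
of them is a single arc from the boundary to the point of $Q_1$. An isotopy
supported in $U'$ that moves $Q_1$ to $P$ therefore makes them isotopic to $s_0$
and $s_n$. By Lemma~\ref{lem:slide}, the position determined is equivalent to
$K(s_0,s_n)$, and so to $(F,K)$.
\end{proof}

\begin{corollary}
If a nontrivial link has a $(g,b)$-position, then its $(g,b)$-level number is the
least arc distance of its $(g,b)$-positions.
\end{corollary}

\section{The arc complex of the torus}
\label{sec:torus}

From now on $g=b=1$ and $P=\{x,y\}$, and a matching is simply called an arc. A
\textit{diagram} of $(F,K)$ is a pair of transverse curves $m,l\subset F-P$ that
bound meridian disks of $V$ and $W$ disjoint from $K$. The following description
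of shadows is standard (compare \cite{Saito}).

\begin{lemma}
\label{lem:shadows}
The shadows of $K\cap V$ are the arcs that can be isotoped off $m$. The same
holds for $K\cap W$ and $l$.
\end{lemma}

\begin{proof}
Let $E$ be the disk bounded by $m$. Let $s$ be a shadow in minimal position with
$m$, and let $\Delta$ be its disk of parallelism, with circles of $\Delta\cap E$
removed. Suppose that $s$ meets $m$. An outermost disk of $\Delta$ disjoint from
$K$ meets $F$ in a subarc of $s$ with both ends on one side of $m$. This subarc
cuts a disk from the annulus $F-m$. That disk contains a point of $P$ by
minimality, and hence both points, because the outermost disk misses $K$. Then
both terminal segments of $s$ end on this side of $m$, and no segment has both
ends on the other side. The two sides thus carry different numbers of endpoints,
which is absurd.

So $\Delta$ misses $E$, and $K\cap V$ is unknotted in the ball obtained by cutting
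$V$ along $E$. Every arc missing $m$ is therefore a shadow.
\end{proof}

The next bound is an analogue of Hempel's bound for curves \cite{Hem}. The bound
in \cite[Proposition 1.1]{CMS} is linear in an intersection number.

\begin{proposition}
\label{prop:log}
If $|m\cap l|=\nu\geq1$, then the level number is at most $1+\log_2\nu$. If
$m\cap l=\emptyset$, it is $1$.
\end{proposition}

\begin{proof}
Some arc in $F-m$ crosses each component of $l-m$ at most once. By
Lemma~\ref{lem:shadows} and Theorem~\ref{thm:equal}, it suffices to show that an
arc $v$ meeting $l$ minimally in $k\geq1$ points has a neighbor meeting $l$ in at
most $k/2$ points.

Cut $F$ along $v$. We get a one-holed torus containing $k$ segments of $l$, and
$x$ and $y$ divide their endpoints into two sets of $k$. The segments are
essential, since an innermost inessential one would give a bigon or would close
up to a circle around $x$ or $y$. So they form at most three bands of parallel
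segments, and the two ends of each band are antipodal in the cyclic order of the
endpoints.

Choose a band with an end containing or adjacent to $x$. Say it has $\alpha$
segments, of which $t\leq\alpha/2$ lie on one side of $x$. Since $y$ is antipodal
to $x$ and the band reverses the order of endpoints, an arc along the band joins
$x$ to $y$ with $\alpha-2t$ crossings. Alternatively, crossing $t$ segments from
each of $x$ and $y$ leads to antipodal gaps between ends of bands. These gaps lie
on the two sides of another band, or in the complementary annulus if there is no
other band. This gives an arc with at most $2t+k-\alpha$ crossings. Both arcs
meet $v$ only in $P$, and the two counts sum to at most $k$.
\end{proof}

Identify $F$ with $\R^2/\Z^2$ so that $x=0$. Let $X^\circ$ be the universal cover
of $F-\{x\}$, with a base point over $y$, and let $X$ be its metric completion.
The added points are the \textit{vertices} of $X$. The space $X$ is a simply
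connected square complex in which the link of each vertex is a line, so it is
CAT(0) \cite[Chapter II.5]{BH}. Angles at a vertex are measured in this line and
can be arbitrarily large.

Two points $v,w\in X$ are joined by a unique geodesic $[v,w]$, which we call the
\textit{taut path}. A path is taut exactly when it is straight away from vertices
and makes an angle of at least $\pi$ at each vertex it passes through. This
condition is unaffected by a change of basis of $\Z^2$. An \textit{edge} of $X$ is
a straight segment, of any slope, that joins two vertices and contains no others.
A \textit{tree} is a component of the union of all edges of one slope. Two edges
of a tree meet at a multiple of $\pi$, so a tree is convex and contains no cycle.

An arc $\alpha$, traversed from $y$ to $x$, lifts to a path from the base point to
a vertex $v(\alpha)$.

\begin{lemma}
\label{lem:model}
The map $\alpha\mapsto v(\alpha)$ is an isomorphism from the $1$-skeleton of $\A$
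to the graph of vertices and edges of $X$. The shadows of $K\cap V$ and of
$K\cap W$ correspond to the vertices of trees $T_V$ and $T_W$ with the slopes of
$m$ and $l$.
\end{lemma}

\begin{proof}
A point $\xi\in X^\circ$ is a homotopy class of paths from $y$. Pushing $y$ along
such a path gives a homeomorphism $h_\xi$ of $(F,x)$, well defined up to isotopy
relative to $P$. The lift of $h_\xi(\alpha)$ that starts at $\xi$ ends at
$v(\alpha)$. For $\xi$ near a vertex $v$, let $a(v)$ be the preimage under $h_\xi$
of the short segment from $h_\xi(y)$ to $x$. Its isotopy class is independent of
$\xi$, since a punctured neighborhood of $v$ is connected. We have $v(a(v))=v$,
and pushing $y$ along $\alpha$ shows that $a(v(\alpha))=\alpha$.

If $\xi$ is interior to an edge $vw$, the two halves of the edge project to arcs
with disjoint interiors, whose preimages under $h_\xi$ are $a(v)$ and $a(w)$.
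Conversely, adjacent arcs $\alpha$ and $\beta$ form an essential simple closed
curve. Straighten it by an isotopy fixing $x$. The track of $y$ defines a point
$\xi$ on an edge with ends $v(\alpha)$ and $v(\beta)$.

In the same way, straighten $m$ to a curve $m'$, and let $\xi$ be the track of
$y$. The arcs missing $m$ correspond to the vertices that can be reached from
$\xi$ without crossing the preimage of $m'$. These are the vertices of one tree
parallel to $m'$. Now apply Lemma~\ref{lem:shadows}.
\end{proof}

The edges of any one slope cut $X$ into closed convex \textit{strips}, each
isometric to the region between two consecutive parallel lattice lines in $\R^2$.
Every vertex on one boundary line of a strip $S$ is adjacent to every vertex on
the other. Each edge $e\subset\partial S$ cuts off from $X$ a closed convex set
that meets $S$ in $e$. We say that its points lie \textit{beyond} $e$, and
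\textit{strictly} beyond $e$ if they are not in $e$. These sets cover
$X-\operatorname{int}S$, and two of them share at most a vertex of $\partial S$.
Convexity gives the following facts about points $v,w$ beyond distinct edges
$e,f$ of $\partial S$.
\begin{enumerate}
\item[(S1)] If $e$ and $f$ are on the same boundary line, then $[v,w]$ contains
the part of that line between them, and in particular a vertex of the line.
\item[(S2)] Otherwise $[v,w]\cap S$ is a straight segment from $e$ to $f$.
\end{enumerate}

Fix a vertex $w$ and write $d(v)=\dist(v,w)$. For $v\neq w$, let $u(v)$ be the
vertex following $v$ on $[v,w]$. If $u(v)\neq w$, exactly one of the two strips
along the edge from $v$ to $u(v)$ lies, at $u(v)$, inside the angle made by
$[v,w]$. Call it $S(v)$, and let $L(v)$ be its boundary line not containing $v$.

\begin{lemma}
\label{lem:step}
Let $v\neq w$.
\begin{enumerate}
\item Some neighbor $z$ of $v$ with $d(z)=d(v)-1$ equals $u(v)$ or lies on $L(v)$.
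\item Every vertex $a$ of $[v,w]$ satisfies $d(a)\leq d(v)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The vertices of $L(v)$ are adjacent to $u(v)$, so (1) for $v$ implies
$d(u(v))\leq d(v)$. Thus (2) follows from (1), which we prove by induction on
$d(v)$. If $d(v)=1$ then $u(v)=w$.

Let $d(v)\geq2$. Among the neighbors $z$ of $v$ with $d(z)=d(v)-1$, choose one for
which $[z,w]$ has the fewest edges. Put $p=u(z)$. By induction $d(p)\leq d(z)$, so
$p\neq v$, and by the choice of $z$ the vertex $p$ is not adjacent to $v$. If the
angle at $z$ between $v$ and $p$ is at least $\pi$, then $z=u(v)$.

Otherwise develop this angle in the plane. Take the convex hull of the lattice
points other than $z$ in the triangle $zvp$, and let $v=s_0,s_1,\ldots,s_k=p$ be
the lattice points along the part of its boundary facing $z$. The triangles
$zs_{i-1}s_i$ contain no further lattice points, so they lift to $X$. For $0<i<k$
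the path $s_0\cdots s_k$ makes at $s_i$ an angle of at least $\pi$, which contains
the direction of $z$. Since $p$ is not adjacent to $v$, we have $k\geq2$.

Coordinatize the directions at $p$ so that $z$ is at $0$ and $s_{k-1}$ is in
$(-\pi,0)$. If $p\neq w$, the direction $\psi$ of $[p,w]$ satisfies
$|\psi|\geq\pi$. If $p=w$ or $\psi\geq\pi$, then $s_0\cdots s_k$ followed by
$[p,w]$ is taut. If $\psi\leq-\pi$, then the edge $s_{k-1}s_k$ separates $w$ from
$z$. So $[s_{k-1},w]$ starts along that edge or on its far side from $z$, and
$s_0\cdots s_{k-1}$ followed by $[s_{k-1},w]$ is taut. In either case $u(v)=s_1$,
and the angle of $[v,w]$ at $s_1$ contains the direction of $z$. As the triangle
$zvs_1$ has no further lattice points, $z$ lies on $L(v)$.
\end{proof}

The line $L(v)$ still has infinitely many vertices, and we next reduce them to
four. Let $S_0$ be a strip with boundary lines $L_0$ and $N_0$, such that $w$ is
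beyond an edge $e_0$ of $N_0$. Given $S_i$ and $e_i$, stop if $w\in e_i$ or
$e_i\subset L_i$. Otherwise let $S_{i+1}$ be the strip on the other side of $e_i$,
with boundary lines $N_{i+1}\supset e_i$ and $L_{i+1}$, and let $e_{i+1}$ be an
edge of $\partial S_{i+1}$ beyond which $w$ lies. Only finitely many edges of one
slope separate $S_0$ from $w$, so the process stops, say at $i=k$. All the $N_i$
lie in one tree.

For $i<k$, develop $S_i\cup S_{i+1}$ in the plane. The half turn about the
midpoint of $e_i$ gives a bijection $r_i$ from the vertices of $L_i$ to those of
$L_{i+1}$, and $z$ is adjacent to $r_i(z)$. If $e_k\subset L_k$, let $Z_k$ consist
of the endpoints of $e_k$ and the next vertex of $L_k$ on each side. Otherwise
$w\in N_k$, and we let $Z_k$ consist of one vertex of $L_k$ nearest to $w$ in $X$.
Put $Z_i=r_i^{-1}(Z_{i+1})$, and call $Z_0$ the \textit{window} of $L_0$ for $w$.

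\begin{lemma}
\label{lem:window}
The minimum of $d$ over the vertices of $L_0$ is attained in the window.
\end{lemma}

\begin{proof}
We begin with an observation.
\begin{enumerate}
\item[($*$)] If a taut path ending at $w$ crosses $S_j$ from an interior point
$q_0$ of an edge $f\subset L_j$ to an interior point $q_1$ of an edge of $N_j$,
then both endpoints of $f$ lie in $Z_j$.
\end{enumerate}
Indeed, the second edge must be $e_j$, and $j<k$. The path continues straight
across $S_{j+1}$ to the point $q=2q_1-q_0$ of $L_{j+1}$. This is its last point in
$S_{j+1}$, so $q\in e_{j+1}$ and $k=j+1$. For an endpoint $z$ of $f$, the vertex
$r_j(z)$ is less than two edge lengths from $q$, so it lies in $Z_k$.

We show by downward induction that $Z_i$ contains a minimizer of $d$ on $L_i$. If
$e_k\subset L_k$, an endpoint of $e_k$ is a minimizer on $L_k$, by (S1) and
Lemma~\ref{lem:step}(2). If $w\in N_k$, then $d=1$ on $L_k$.

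Let $i<k$, and let $z$ minimize $d$ on $L_i$. Choose a neighbor $z'$ of $z$ as in
Lemma~\ref{lem:step}(1), and put $\gamma=[z',w]$. At every vertex of $\gamma$ we
have $d\leq d(z)-1$, so $\gamma$ contains no vertex of $L_i$. If it contains a
vertex of $N_i$, then every vertex of $L_i$ is a minimizer. If it contains a
vertex of $L_{i+1}$, then by induction $d\leq d(z)-1$ at some vertex of $Z_{i+1}$,
and the preimage of that vertex under $r_i$ is a minimizer. So assume that
$\gamma$ contains no vertex of $L_i$, $N_i$ or $L_{i+1}$. We claim that
$z\in Z_i$.

The vertex $z'$ is strictly beyond some edge $f$ of $\partial S_i$. If
$f\subset L_i$, then $z$ is an endpoint of $f$ by (S1), since $z$ and $z'$ are
adjacent. The claim then follows from (S2) and ($*$).

Otherwise $f=e_i$, by (S1). The edge $zz'$ passes through the interior of $e_i$
and reaches $L_{i+1}$ less than one edge length from $r_i(z)$. Thus $z'$ is
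strictly beyond an edge $f'$ of $L_{i+1}$ that has $r_i(z)$ as an endpoint. If
$e_{i+1}\subset L_{i+1}$, then $f'=e_{i+1}$ by (S1), and $r_i(z)\in Z_{i+1}$.

Suppose finally that $e_{i+1}\subset N_{i+1}$. By (S1) for $S_{i+1}$, the vertex
$u(z)$ is the endpoint $a$ of $e_i$ nearer to $e_{i+1}$. Since $z'\neq a$, we have
$z'\in L(z)$. Choose lattice coordinates in which $a=(0,0)$, the other end of $e_i$
is $(1,0)$, and $z=(0,-1)$. The angle of $[z,w]$ at $a$ contains the whole sector
of $S_{i+1}$ there. So $S(z)$ is $[0,1]\times\R$, and $w$ is beyond its edge from
$(0,0)$ to $(0,1)$. Also $z'=(1,h)$ with $h\geq2$. By (S2), $\gamma$ runs straight
from $z'$ to a point $(0,\eta)$, and $0<\eta<1$ by our assumption on $\gamma$. It
crosses the interior of $f'$ on the way, and continues straight to the point
$(-\eta/(h-\eta),0)$ of $N_{i+1}$, which is not a vertex. By ($*$),
$r_i(z)\in Z_{i+1}$.
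\end{proof}

\section{Computing the level number of a $(1,1)$-position}
\label{sec:algorithm}

A \textit{gallery} is a sequence of unit squares of $X$, each sharing a side with
the next. It is recorded by a word in the free group $\pi_1(F-\{x\})$. Let
$\|v,w\|$ be the least number of squares in a gallery from $v$ to $w$. The union
of a gallery is convex, and taut paths in it can be computed in polynomial time by
the funnel algorithm \cite{HS}. The next lemma will keep galleries short.

\begin{lemma}
\label{lem:angle}
If $[v,w]$ makes an angle $\theta\geq3\pi$ at a vertex $a$, then
$\dist(v,w)=\dist(v,a)+\dist(a,w)$.
\end{lemma}

\begin{proof}
Let $v=v_0,\ldots,v_n=w$ be a shortest path in $\A$. We may assume that it avoids
$a$. Let $\psi_i$ be the direction of $[a,v_i]$ at $a$, with $\psi_0=0$ and
$\psi_n=\theta$. We have $|\psi_{i+1}-\psi_i|<\pi$, since otherwise the edge
$v_iv_{i+1}$ would pass through $a$. So $\pi\leq\psi_i\leq\theta-\pi$ for some
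$i$, and $a$ lies on both $[v_i,v]$ and $[v_i,w]$. Lemma~\ref{lem:step}(2) gives
$\dist(v,a)\leq i$ and $\dist(a,w)\leq n-i$.
\end{proof}

\begin{proposition}
\label{prop:five}
There is a constant $C$ with the following property. Given vertices $v\neq w$, one
can find in time polynomial in $\|v,w\|$ at most five neighbors $z$ of $v$, all
with $\|z,w\|\leq C\|v,w\|$, one of which satisfies $\dist(z,w)=\dist(v,w)-1$.
\end{proposition}

\begin{proof}
Let $w'$ be the first vertex at which $[v,w]$ makes an angle of at least $3\pi$,
or $w$ if there is none. Take $u=u(v)$ and, if $u\neq w'$, the window of $L(v)$
for $w'$. By Lemmas~\ref{lem:step} and~\ref{lem:window}, one of these vertices is
nearer than $v$ to $w'$. By Lemma~\ref{lem:angle} it is also nearer to $w$.

It remains to bound the size of the window construction. Let $\rho$ be the
Euclidean length of $[v,w']$, so that $\rho\leq\sqrt2\,\|v,w\|$, and let $\ell$ be
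the length of the edge $vu$. The tree containing $vu$ meets $[v,w']$ in an initial
segment of at most $\rho/\ell$ edges. For $i<k$, the edge $e_i$ lies in this tree
and separates $v$ from $w'$. It therefore issues from a vertex of the segment
other than $v$ and $w'$, within the closed angle made there by $[v,w']$. These
angles are less than $3\pi$, so $k\leq3\rho/\ell$.

The edges $e_0,\ldots,e_k$ meet $[v,w']$ in order. So the distances between their
consecutive midpoints sum to at most $\rho+k\ell\leq4\rho$. The set $Z_k$ is
within $2\ell$ of the midpoint of $e_k$, and $r_i$ preserves distance from the
midpoint of $e_i$. Hence each $z\in Z_0$ is within $6\rho$ of the midpoint of
$e_0$, and the edge $zu$ has length at most $8\rho$.

To get a gallery from $z$ to $w$, follow $zu$, turn about $u$ through an angle
less than $\pi$ to the direction of $v$, and continue in the gallery from $v$ to
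$w$. This uses $O(\|v,w\|)$ squares. The construction itself involves $O(\rho)$
strips and lattice points at distance $O(\rho)$, all located by following
$[v,w']$, so it takes polynomial time.
\end{proof}

We also need to replace trees by single vertices. Distances to a tree or a line
will mean distances in $\A$ to its set of vertices. Let $T$ be a tree and let
$w_0\notin T$ be a vertex. A taut path from a vertex of $T$ to $w_0$ leaves $T$ by
crossing a strip $S$ with one boundary line $L\subset T$. Then $w_0$ is beyond an
edge $e$ of the other boundary line $N$. Let $a$ be an endpoint of $e$, and let
$v'$ and $v^*$ be the next two vertices of $N$, going away from $e$.

\begin{lemma}
\label{lem:tree}
For every vertex $w$ beyond $e$,
\[
\dist(T,w)=\dist(L,w)=\dist(v^*,w)-1.
\]
\end{lemma}

\begin{proof}
A taut path from a vertex of $T$ to $w$ meets $L$. It stays in $T$ until then, by
convexity, so it contains a vertex of $L$. Lemma~\ref{lem:step}(2) gives the first
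equality.

Put $n=\dist(L,w)$. Every vertex of $L$ is adjacent to $v^*$ and to $a$, so
$d(v^*)\leq n+1$ and $d(a)\geq n-1$. The path $[v^*,w]$ begins $v^*,v',a$. If
$w=a$, then $n=1$ and $d(v^*)=2$. Otherwise $L(v^*)=L(v')=L$, and
Lemma~\ref{lem:step}(1) gives $d(v')\geq1+\min\{d(a),n\}\geq n$ and then
$d(v^*)\geq1+\min\{d(v'),n\}=n+1$.
\end{proof}

A diagram with $\nu$ crossings is understood to be given by a cell decomposition
of $F$, of size $O(\nu+1)$, that contains $m$, $l$ and $P$.

\begin{theorem}
\label{thm:algorithm}
The level number of a $(1,1)$-position can be computed from a diagram with $\nu$
crossings in time polynomial in $\nu$.
\end{theorem}

\begin{proof}
By Proposition~\ref{prop:log} we may assume that $\nu\geq1$. Using the cell
decomposition, choose an arc missing $m$, an arc missing $l$, and two loops at $x$
that cut $F$ into a square. Their crossings give vertices $v_0\in T_V$ and
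$w_0\in T_W$, a gallery between them, and primitive vectors with the slopes of $m$
and $l$, all of length polynomial in $\nu$. By Theorem~\ref{thm:equal} and
Lemma~\ref{lem:model}, the level number is $\max\{1,\dist(T_V,T_W)\}$.

We can test whether a point lies in $T_V$ or $T_W$, by checking whether its taut
path to $v_0$ or $w_0$ has the appropriate slope throughout. If $w_0\in T_V$, the
answer is $1$. Otherwise find $S$, $L$, $e$ and $v^*$ as above, for $T_V$ and
$w_0$. If $T_W$ contains an endpoint of $e$, the answer is again $1$. If not, test
the interior points of $e$ at which it is crossed by an edge with the slope of
$l$. There are at most $\nu$ of them, and there are two outcomes.

Suppose first that $T_W$ misses $e$. Then all of $T_W$ is beyond $e$, and
$v^*\notin T_W$. Applying Lemma~\ref{lem:tree} to $T_V$, and then to $T_W$ and
$v^*$, we find a vertex $w^*$ with
\[
\dist(T_V,T_W)=\dist(v^*,T_W)-1=\dist(v^*,w^*)-2.
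\]

Suppose instead that an edge $f$ of $T_W$ crosses $e$. It then crosses $S$ to a
point $c\in L$. If $c$ is a vertex, the answer is $1$. Otherwise
$T_V\cap T_W=\{c\}$ by convexity. Follow either half of $f$ from $c$, and let
$S_0$ be the first strip parallel to $T_V$ that it crosses and $S_1$ the second,
if there is one. If this half ends on the boundary of $S_0$ or $S_1$, its endpoint
is adjacent to a vertex of $T_V$ (by means of $r_0$ in the second case), and the
answer is $1$. If not, it leaves $S_1$ through the interior of an edge
$e_1\subset L_1$. Every vertex $w$ in the corresponding component of $T_W-\{c\}$
is beyond $e_1$, so the window of $L_0\subset T_V$ is the same for all these $w$.
By Lemmas~\ref{lem:tree} and~\ref{lem:window}, $\dist(T_V,T_W)$ is the minimum of
$\dist(v,T_W)$ over the vertices $v$ of the two windows. For each such $v$,
Lemma~\ref{lem:tree} gives a vertex $w^*$ with $\dist(v,T_W)=\dist(v,w^*)-1$.

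In both cases it remains to find the least of the distances of at most eight
pairs of vertices, each joined by a gallery of polynomial length. By
Proposition~\ref{prop:log}, this least distance $n$ is at most $3+\log_2\nu$.
Apply Proposition~\ref{prop:five} repeatedly, breadth first and to all the pairs
at once, until a target is reached. This happens at depth exactly $n$. The search
visits $O(5^n)$ vertices, and galleries grow by a factor of at most $C^n$. Both
quantities are polynomial in $\nu$.
\end{proof}

\section{The level number of a $2$-bridge knot}
\label{sec:twobridge}

Let $K(q/p)\subset S^3$ be the $2$-bridge knot with fraction $q/p$, where $p\geq3$
is odd. Its bridge sphere $\Sigma$ is the quotient of $\R^2$ by the half turns
about the lattice points. Each slope in $\Q\cup\{1/0\}$ gives a matching of the
four marked points, and every matching arises from exactly one slope. The two
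balls $B$ and $B'$ have shadows of slopes $1/0$ and $q/p$.

Write $K\cap B=k\cup k'$ and $\partial k=\{x,y\}$. Removing a neighborhood of $k'$
from $B$ leaves a solid torus $V$, and $F=\partial V$ gives a $(1,1)$-position,
which we say has \textit{type} $q/p$. T.~Kobayashi and O.~Saeki \cite{KS} proved
that every $(1,1)$-position of a nontrivial $2$-bridge knot is obtained in this
way from a $2$-bridge position and one of its four arcs. By H.~Schubert's
classification \cite{Sch}, the types that occur for $K(q/p)$ are $q/p$ and $q'/p$,
up to sign and addition of integers, where $qq'\equiv1\pmod p$.

Write $[c_1,\ldots,c_j]=1/(c_1+1/(c_2+\cdots+1/c_j))$, the empty fraction being
$0$. Expand a rational number $r\in(0,1)$ in this form with positive terms and
$c_j\geq2$, and put
\[
\tau(r)=
\begin{cases}
[c_1,\ldots,c_{j-2}]&\text{if $j\geq2$, $c_j=2$ and $r$ has even denominator,}\\
[c_1,\ldots,c_{j-1}]&\text{otherwise.}
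\end{cases}
\]
Let $\lambda(r)$ be the least $n$ such that $\tau^n(r)\in\{0,1\}$.

\begin{theorem}
\label{thm:twobridge}
Let $0<q,q'<p$ and $qq'\equiv1\pmod p$. A $(1,1)$-position of type $q/p$ has level
number $\lambda(q/p)$. The $(1,1)$-level number of $K(q/p)$ is
\[
\min\{\lambda(q/p),\lambda(q'/p)\}.
\]
\end{theorem}

\begin{proof}
Call a slope \textit{even} or \textit{odd} according to the parity of its
denominator, and let $\Delta(r,r')$ be the absolute value of the determinant of
two slopes. The even slopes are those that match $x$ with $y$. Let
$A(r)\subset\Sigma$ be the arc of slope $r$ from $x$ to $y$ if $r$ is even, and
the union of both arcs of slope $r$ if $r$ is odd. Straight representatives
intersect minimally. Counting in the branched covering torus shows that for
$r\neq r'$ the interiors of $A(r)$ and $A(r')$ meet in
\[
2(\Delta-1),\qquad \Delta-1,\qquad\text{or}\qquad(\Delta-2)/2
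\]
points, according as neither, one or both of the slopes are even.

Let $\G$ be the Farey graph with an \textit{extra edge} added between any two even
slopes with $\Delta=2$. Then $A(r)$ and $A(r')$ can be given disjoint interiors
exactly when $r$ and $r'$ are equal or adjacent in $\G$. Let $\delta(r)$ be the
distance in $\G$ from $r$ to $\Z\cup\{1/0\}$. It is unchanged by $r\mapsto-r$ and
$r\mapsto r+1$. We show first that the arc distance is $\delta(q/p)$, using a
version of the subsurface projection of H.~Masur and Y.~Minsky \cite{MM}.

Let $c$ be the core circle of the tube of $F$ around $k'$, and identify $F-c$ with
$\Sigma-\partial k'$. Represent arcs and curves by geodesics in a complete
hyperbolic metric of finite area on $F-P$ for which $c$ is geodesic. If an arc
$\alpha$ misses $c$, it is $A(r)$ for an even $r$. Otherwise its two terminal
segments end on opposite sides of $c$. For if they ended on the same side, a count
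of endpoints would give a segment with both ends on the other side, and this would
cut off a bigon containing neither $x$ nor $y$. So the terminal segments form
$A(r)$ for an odd $r$. In either case put $\Pi(\alpha)=r$. The map $\Pi$ takes
adjacent vertices of $\A$ to equal or adjacent vertices of $\G$.

There is a diagram in which $m$ crosses $c$ once, $m-c$ is the arc of slope $1/0$
joining the ends of $k'$, and $l$ is the circle of slope $q/p$ in $\Sigma$. An arc
missing $m$ has $\Pi(\alpha)\in\Z\cup\{1/0\}$. The circle $l$ separates $x$ from
$y$ in $\Sigma$, and an arc missing $l$ has $\Pi(\alpha)=q/p$. By
Lemma~\ref{lem:shadows}, the arc distance is at least $\delta(q/p)$.

Conversely, let $r_0,\ldots,r_n=q/p$ be a path in $\G$ with
$r_0\in\Z\cup\{1/0\}$. Put $\alpha_{-1}=m$ and construct arcs
$\alpha_0,\ldots,\alpha_n$ in turn. Outside the tube, let $\alpha_i$ be a copy of
$A(r_i)$ that misses $\alpha_{i-1}$ except at $P$. If $r_i$ is odd, join its two
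pieces by a spanning arc of the tube disjoint from $\alpha_{i-1}$. This is
possible because $\alpha_{i-1}$ meets the tube in at most one spanning arc. The
arc $\alpha_0$ misses $m$, and $\alpha_n$ can be isotoped off $l$. So the arc
distance equals $\delta(q/p)$, which is positive.

It remains to prove that $\delta(r)=1+\delta(\tau(r))$ for $0<r<1$. The argument
is like the one for the Farey graph itself (compare \cite{BHS}). The case $r=1/2$
is immediate, so let the denominator of $r$ be at least $3$. Draw $\G$ in the
hyperbolic plane. An extra edge is a diagonal of the union of two adjacent Farey
triangles, and the one Farey edge that it crosses has two odd ends. Hence no edge
of $\G$ crosses a Farey edge whose ends have opposite parity.

Let $r_1=a_1/b_1$ and $r_2=a_2/b_2$ be the Farey parents of $r$, with $b_1<b_2$.
Define the \textit{gate} of $r$ to be $\{r_1,r_2\}$ if $r$ is odd, and
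$\{r_1,(a_2-a_1)/(b_2-b_1)\}$ if $r$ is even. The gate is a Farey edge with ends
of opposite parity, both adjacent to $r$ in $\G$. The open interval between its
ends contains $r$ and no integer. Therefore $\delta(r)$ is one more than the
minimum of $\delta$ on the gate.

Each parent of $r$ is equal or adjacent to each end of the gate, so
$\delta(r_1),\delta(r_2)\leq\delta(r)$. This inequality also holds for $r=1/2$.
Now the end of the gate with the smaller denominator is a parent of the other end,
so it realizes the minimum. If $r=[c_1,\ldots,c_j]$ and its convergents have
denominators $p_i$, then
\[
r_1=[c_1,\ldots,c_{j-1}],\qquad b_1=p_{j-1},\qquad
b_2-b_1=(c_j-2)p_{j-1}+p_{j-2}.
\]
So that end is $r_1$, unless $r$ is even and $c_j=2$, when it is
$[c_1,\ldots,c_{j-2}]$. In both cases it is $\tau(r)$. Thus $\delta=\lambda$ on
$(0,1)$, and the theorem follows from Theorem~\ref{thm:equal} and the list of
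types.
\end{proof}

\begin{corollary}
\label{cor:two}
A $2$-bridge knot has $(1,1)$-level number $2$ if and only if it is a double twist
knot $K([c_1,c_2])$, where $c_1$ and $c_2$ are integers with $|c_1|,|c_2|\geq2$
and $c_1c_2$ is even and different from $-4$.
\end{corollary}

\begin{proof}
Let $r$ be odd. By the proof above, $\delta(r)$ is realized by a path from $r$ to
an integer. Both ends of that path are odd, so if its length is at most $2$ it
uses no extra edge. Hence $\delta(r)=1$ exactly when $r\equiv\pm1/p\pmod1$, that
is, when $K(r)$ is a torus knot. Likewise, $\delta(r)=2$ implies that
$r\equiv[c_1,c_2]\pmod 1$ with $|c_1|,|c_2|\geq2$.

Conversely, the path $0,\,1/c_1,\,[c_1,c_2]$ shows that $\delta([c_1,c_2])\leq2$.
The fraction $[c_1,c_2]=c_2/(c_1c_2+1)$ gives a knot exactly when $c_1c_2$ is
even. For $|c_1|,|c_2|\geq2$, the congruence $c_2\equiv\pm1\pmod{c_1c_2+1}$ holds
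exactly when $c_1c_2=-4$.
\end{proof}

\begin{corollary}
For $n\geq1$, the knot $K([2,4,\ldots,2,4])$ with $2n$ terms has $(1,1)$-level
number $n+1$, and it also has a $(1,1)$-position of level number $2n$.
\end{corollary}

\begin{proof}
A continued fraction with even terms has even denominator exactly when its length
is odd. Starting from $[2,4,\ldots,2,4]$, the map $\tau$ deletes one term, then
deletes two terms $n-1$ times, and then deletes the last term. The other type of
position is given by the reversed fraction $[4,2,\ldots,4,2]$, from which $\tau$
deletes one term at every step.
\end{proof}

\end{document}
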